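\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{{\em #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator\self{sl}

\begin{document}

\title{Neighborhoods of transverse knots from Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etnyre showed that a null-homologous transverse knot in a tight contact $3$-manifold has only one standard neighborhood of each sufficiently negative slope. We give a direct proof that needs no finiteness or classification theorem for tight contact structures. It also gives an explicit range of slopes: if the knot $T$ bounds a surface $\Sigma$, then the neighborhood exists and is unique for every slope less than $\self(T)+\chi(\Sigma)$.
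\end{abstract}

\maketitle

\section{Introduction}

Several basic operations in contact geometry, among them Lutz twists \cite{Geiges08} and admissible transverse surgery \cite{Gay02}, begin with the choice of a standard neighborhood of a transverse knot. To regard them as operations on the knot, one has to know that the choice does not matter. Any two such neighborhoods become contact isotopic when they are shrunk enough, but the amount of shrinking could depend on the pair. Etnyre \cite{Etnyre25} proved that it can be chosen uniformly, and he also showed that large neighborhoods need not be unique.

In this note we give a simpler proof of his uniqueness theorem, in which the neighborhoods are moved along Seifert surfaces by explicit isotopies.

\subsection{Uniqueness of standard neighborhoods}
The definition of a standard neighborhood is recalled in Section~\ref{model}. Slopes are measured in the Seifert framing. We call the neighborhood of slope $s$ \dfn{unique} if any two standard neighborhoods of slope $s$, of the given knot or of knots transversely isotopic to it, are related by an ambient contact isotopy.

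\begin{theorem}[{Etnyre \cite[Theorem~1.6]{Etnyre25}}]\label{etnyre}
Fix a tight contact $3$-manifold $(M,\xi)$, a null-homologous knot type $K$, and an integer $n$. Then there is a rational number $s_0$ such that, for every transverse representative $T$ of $K$ with $\self(T)\geq n$ and every $s<s_0$, the standard neighborhood of $T$ of slope $s$ is unique.
\end{theorem}

As usual, $\self(T)$ is computed with a Seifert surface $\Sigma$ that is chosen once for $K$ and carried to $T$ by a smooth isotopy. We prove the following more precise statement, from which Theorem~\ref{etnyre} follows on taking $s_0=n+\chi(\Sigma)$.

\begin{theorem}\label{main}
Let $T$ be a transverse knot with Seifert surface $\Sigma$ in a contact $3$-manifold $(M,\xi)$, and suppose that $\xi$ is tight on $M\setminus T$. For every
\[
s<\self(T)+\chi(\Sigma),
\]
the knot $T$ has a standard neighborhood of slope $s$, and this neighborhood is unique.
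\end{theorem}

\begin{remark}
Uniqueness in this range was obtained in \cite[Theorem~1.8]{Etnyre25} for Legendrian simple knot types. The inequality must be strict: the right-handed trefoil with $\self=1$ has $\self+\chi=0$, and it has infinitely many standard neighborhoods of slope $0$ \cite[Theorem~1.13]{Etnyre25}. Theorem~\ref{main} covers non-loose knots, but it says nothing about loose ones.
\end{remark}

\subsection{The method and earlier work}
The proof in \cite{Etnyre25} passes to Legendrian approximations and thickens solid tori by attaching bypasses. It uses the classification of tight contact structures on solid and thickened tori \cite{Giroux00, Honda00}, the connectedness of the contactomorphism group of a Legendrian neighborhood, and the finiteness theorem of Colin, Giroux, and Honda \cite{CGH09}. The last of these supplies the uniformity, and it gives no value for $s_0$.

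None of these results is used here. We need only Moser's method and the textbook facts about a single generic surface listed in Section~\ref{foliations}. The argument has three parts.
\begin{enumerate}
\item In the standard model, closed $1$-forms on the torus determine solid tori. The forms of a given slope make up a convex set, so the solid tori are all isotopic (Section~\ref{forms}).
\item Near a Seifert surface, the coordinates on a thin neighborhood of $T$ extend over an infinitely long ``fin'' with at most $-\self(T)-\chi(\Sigma)$ gaps (Section~\ref{fins}). The fin has room for a solid torus of slope $s$.
\item Disjoint Seifert surfaces carry disjoint fins, which fit into one copy of the model and so give isotopic solid tori. Isotopic Seifert surfaces are joined by a chain in which neighbors are disjoint (Section~\ref{proof}).
\end{enumerate}

Several ingredients are borrowed. The count of gaps comes from Eliashberg's proof of the Bennequin inequality \cite{Eliashberg92, Eliashberg93}, see also \cite{EVHM11}. It is the transverse counterpart of the count in \cite[Theorem~1.2]{Etnyre25}, with fins in the role of bypasses. The coordinates on a fin are the usual ones near a Liouville hypersurface \cite{Avdek21}, and large neighborhoods of binding components of open books were constructed in \cite{BaldwinEtnyre13}. The isotopy of closed forms is Moser's \cite{Moser65}. Cutting an isotopy of surfaces into disjoint steps is an idea of Colin \cite{Colin97}, see also \cite{Honda02}.

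\section{Background}

Contact structures are cooriented, contact embeddings preserve coorientations, and transverse knots are oriented positively. We often use the fact that an isotopy of contact embeddings extends, near any compact set, to a compactly supported ambient contact isotopy, obtained by cutting off its contact Hamiltonian. For this and for Gray's argument, see \cite[Chapter~2]{Geiges08}.

\subsection{The standard model}\label{model}
Let $V$ be the region $r<\pi/2$ in $\R^2\times S^1$ with the contact structure $\ker(\cos r\,d\phi+r\sin r\,d\theta)$, and let $O=\{r=0\}$ be its core. We rescale both angles to lie in $\R/\Z$, and write $|x|$ for the distance from $x\in\R/\Z$ to $0$. In place of $r$ we use the coordinate $u=(\cot r)/r$, which is $\infty$ on $O$ and decreases to $0$. Then
\[
V\setminus O=T^2\times(0,\infty),\qquad\text{with contact form}\quad d\theta+u\,d\phi .
\]
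For $\mu>0$ put $V_\mu=\{u>\mu\}$ and $\overline V_\mu=\{u\geq\mu\}$. The characteristic foliation of $\partial\overline V_\mu$ is linear of slope $-\mu$.

A \dfn{chart} for a null-homologous transverse knot $T$ is a contact embedding $e\colon\overline V_\mu\to M$ that takes $O$ to $T$ and the product framing to the Seifert framing. Its image is a \dfn{standard neighborhood of slope $-\mu$}. (Only negative slopes will occur. Requiring $e$ to preserve coorientations loses nothing, because of the symmetry $(\phi,\theta)\mapsto(-\phi,-\theta)$.) By Gray's argument, charts exist for large $\mu$, and every chart extends to a slightly larger solid torus. The same argument gives the well-known uniqueness of the germ.

\begin{lemma}\label{germ}
Any two charts $e,e'$ for $T$ agree near $O$ after a contact isotopy of $M$ is applied to one of them.
\end{lemma}
\begin{proof}
The germ $f=e^{-1}e'$ preserves $O$, its orientation, and its framing. By the uniqueness of tubular neighborhoods, it is joined to the identity by germs $f_t$ that preserve $O$ and the oriented contact planes along $O$. If $\alpha$ is a contact form on $V$, then the forms $(1-\tau)\alpha+\tau f_t^*\alpha$ are contact near $O$ and have the same kernel along $O$. Gray's argument in the variable $\tau$ gives germs $g_t$ fixing $O$ such that $f_tg_t$ is contact. Both $g_0$ and $g_1$ are the identity, since $f_0$ and $f_1$ are already contact. Now extend the isotopy $ef_tg_t$ to $M$.
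\end{proof}

\subsection{Characteristic foliations}\label{foliations}
Let $\xi=\ker\alpha$, and let $F$ be an oriented surface with area form $\Omega$. Its characteristic foliation is directed by the vector field $Y$ with $\iota_Y\Omega=\alpha|_F$, and the sign of a singular point is the sign of the divergence of $Y$ there. We call $F$ \dfn{Morse--Smale} if $Y$ is. We use the following facts about a closed surface $F$. The first three are in \cite[Chapter~II]{Giroux91} and \cite[Sections~4.6 and~4.8]{Geiges08}, and the last is Giroux's criterion \cite[Theorem~3.5]{Honda00}.

\begin{enumerate}
\item[(F1)] A $C^\infty$-small perturbation makes $F$ Morse--Smale. It may be taken to be trivial near a given closed curve in $F$ transverse to $\xi$. (Near such a curve two close foliations are both products, so they differ by a diffeomorphism close to the identity.)
\item[(F2)] A sink and a negative saddle that are joined by a leaf can be removed, without creating singular points, by an isotopy supported in any neighborhood of the closure of that leaf.
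\item[(F3)] Let $F$ be Morse--Smale, and let $G$ be the union of the sinks, the attracting closed leaves, and the negative saddles with their outgoing separatrices. Then $G$ has arbitrarily small compact neighborhoods $F_-$ such that the leaves enter $F_-$ transversely along $\partial F_-$, and $d(f\alpha|_F)>0$ on $F\setminus F_-$ for some function $f>0$. The curves $\partial F_-$ form a dividing set for $F$. A sink that is joined to no negative saddle lies in a disk component of $F_-$.
\item[(F4)] If $F$ is not a sphere and $\xi$ is tight near $F$, then no dividing curve bounds a disk in $F$.
\end{enumerate}
Finally, suppose a Seifert surface $\Sigma$ for $T$ has only nondegenerate singular points, with $e_\pm$ elliptic and $h_\pm$ hyperbolic points of each sign. Adding the index formulas for $\self(T)$ and $\chi(\Sigma)$ gives
\begin{equation}\label{count}
\self(T)+\chi(\Sigma)=2(e_--h_-),
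\end{equation}
see \cite{Eliashberg93, EVHM11}.

\section{Solid tori from closed one-forms}\label{forms}

This section takes place in the model $V$. For $s<0$, let $\mathcal F_s$ be the set of closed forms $\omega=A\,d\phi+B\,d\theta$ on $T^2$ that are cohomologous to $d\theta-s\,d\phi$ and have $A,B>0$. Each of them determines a solid torus
\[
W_\omega=\{u\geq A/B\}\subset V.
\]
The form $d\theta-s\,d\phi$ itself gives $\overline V_{-s}$.

\begin{lemma}\label{convex}
Let $\omega_0,\omega_1\in\mathcal F_s$, and let $E$ be a contact embedding of a neighborhood of $W_{\omega_0}\cup W_{\omega_1}$ into a contact manifold. Then an ambient contact isotopy, fixed near $E(O)$, takes $E(W_{\omega_0})$ to $E(W_{\omega_1})$.
\end{lemma}
\begin{proof}
Write $\omega_1-\omega_0=dh$ and $\omega_t=\omega_0+t\,dh=A_t\,d\phi+B_t\,d\theta$, so that $\omega_t\in\mathcal F_s$. The flow of $-(h/B_t)\,\partial_\theta$ on $T^2$ has the form $(\phi,\theta)\mapsto(\phi,\vartheta_t(\phi,\theta))$, and by Cartan's formula it pulls $\omega_t$ back to $\omega_0$. Its lift
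\[
(\phi,\theta,u)\longmapsto(\phi,\ \vartheta_t,\ u\,\partial_\theta\vartheta_t-\partial_\phi\vartheta_t)
\]
is a contact isotopy of $(T^2\times\R,\ker(d\theta+u\,d\phi))$ that takes $\partial W_{\omega_0}$ to $\partial W_{\omega_t}$. Since $A_t/B_t$ lies between $A_0/B_0$ and $A_1/B_1$, all these tori lie in $W_{\omega_0}\cup W_{\omega_1}$. Cut off the contact Hamiltonian outside a small neighborhood of their union. The resulting isotopy of $V$ takes $W_{\omega_0}$ to $W_{\omega_1}$ and has compact support in the domain of $E$, away from $O$. Transport it by $E$.
\end{proof}

A \dfn{fin} at angle $\theta_0$ is an open set
\[
P=\{\phi\notin J,\ |\theta-\theta_0|<\epsilon,\ 0<u<\infty\}\subset V,
\]
where $0<\epsilon<1/4$ and $J\subset\R/\Z$ is a finite union of disjoint closed arcs, called the \dfn{gaps}. However small $\epsilon$ is, a fin with few gaps has room for a large solid torus.

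\begin{lemma}\label{room}
Let $P$ be a fin with $k$ gaps, each of length less than $1/\Lambda$. If $s<-k$, then $W_\omega\subset V_\Lambda\cup P$ for some $\omega\in\mathcal F_s$.
\end{lemma}
\begin{proof}
We may assume $\theta_0=0$. Choose a smooth map $g\colon\R/\Z\to\R/\Z$ of degree $k$ with $g'\geq0$ such that
\[
g'>\Lambda\ \text{ on }J,\qquad |g|<\epsilon/2\ \text{ off }J.
\]
To get one, let $g$ make almost a full turn at constant speed across each gap, and pass through $0$ between gaps. (If $k=0$, take $g=0$.) Put $c=-s-k>0$, and choose a positive function $\rho$ on $\R/\Z$ with integral $1$ such that $\rho(x)<c/\Lambda$ for $|x|\geq\epsilon/2$. The form
\[
\omega=c\,d\phi+\rho(\theta+g(\phi))\,d(\theta+g(\phi))
\]
is closed and cohomologous to $d\theta+(c+k)\,d\phi$, and its coefficients are positive. So $\omega\in\mathcal F_s$, and
\[
\frac AB=g'(\phi)+\frac{c}{\rho(\theta+g(\phi))}.
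\]
If $\phi\in J$, then the first term exceeds $\Lambda$. If $\phi\notin J$ and $|\theta|\geq\epsilon$, then the second does. Hence every point of $W_\omega$ outside $P$ lies in $V_\Lambda$.
\end{proof}

\section{Fins on Seifert surfaces}\label{fins}

In this section we find a fin in any neighborhood of a Seifert surface. From now on $T$ and $\Sigma$ are as in Theorem~\ref{main}, and
\[
b=-\self(T)-\chi(\Sigma).
\]
This number does not change when $\Sigma$ is isotoped rel $T$. We say that $\Sigma$ is \dfn{adapted} to a chart $e$ at angle $\theta_0$ if it meets the image of $e$ exactly in the annulus $e(\{\theta=\theta_0\}\cup O)$. A smooth isotopy of $\Sigma$ rel $T$ can always arrange this.

\begin{proposition}\label{fin}
Let $\Sigma$ be adapted to the chart $e\colon\overline V_\mu\to M$ at angle $\theta_0$, let $U$ be a neighborhood of $\Sigma$, and let $\delta>0$. Then there is a fin $P$ at angle $\theta_0$, with at most $b$ gaps, each of length less than $\delta$, such that $e|_{V_\mu}$ extends to a contact embedding $E\colon V_\mu\cup P\to M$ with $E(P)\subset U$. In particular, $b\geq0$.
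\end{proposition}
\begin{proof}
Put $N=e(\overline V_\mu)$ and $S=\Sigma\setminus e(V_\mu)$, and use $\phi$ as a coordinate on $\partial S$. Choose a contact form $\alpha$ on $M\setminus T$ that equals $d\theta+u\,d\phi$ on $N\setminus T$, and write $\beta=\alpha|_\Sigma$. Inside $N$ we have $\beta=u\,d\phi$ and $d\beta>0$, and the leaves are directed by $u\,\partial_u$. So leaves exit $S$ along $\partial S$, and none enter.

\smallskip\noindent{\em Step 1: locating the gaps.}
Enlarge $S$ to a closed surface $F\subset M\setminus T$ of positive genus, for instance by adding a small handle to the boundary of a thickening of $S$. Consider the isotopies of $F$ in $M\setminus T$ that are fixed near $\partial S$ and keep the interior of $S$ in $\operatorname{int}(U)\setminus N$. By (F1), some of them make $F$ Morse--Smale. Among these, apply one that leaves the fewest singular points on $S$, and change $\Sigma$ accordingly.

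Then $S$ contains no sink. Indeed, by (F3) and (F4), a sink in $S$ would be joined by a leaf to a negative saddle. This leaf and the saddle would lie in the interior of $S$, because no leaf enters $S$. So (F2), followed by (F1), would reduce the number of singular points.

By \eqref{count}, the negative saddles in $S$ therefore have exactly $b$ outgoing separatrices. Each crosses $\partial S$ at most once, so the set $G$ of (F3) meets $\partial S$ in at most $b$ points. Let $J$ consist of disjoint closed arcs of length less than $\delta$ centered at these points. Choose $F_-$ to miss the closure of $\partial S\setminus J$. The leaves through $\partial S\setminus J$, followed backward, then stay in a compact set $Q\subset S\setminus F_-$.

\smallskip\noindent{\em Step 2: arranging that $d\beta>0$ on $Q$.}
By (F3) there is a function $f>0$ with $d(f\beta)>0$ on $Q$. After multiplying by a constant, we may assume $f<1$ on $Q$. Take a collar of $\partial S$ in $S$ on which $d\beta>0$ and the foliation is a product. Let $\kappa\colon S\to[0,1]$ be supported in this collar, equal to $1$ near $\partial S$, and nondecreasing along the leaves. The last condition says that $d\kappa\wedge\beta\geq0$, so on $Q$ we have
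\[
d\bigl(\kappa\beta+(1-\kappa)f\beta\bigr)=\kappa\,d\beta+(1-\kappa)\,d(f\beta)+(1-f)\,d\kappa\wedge\beta>0.
\]
Multiply $\alpha$ by a positive function that equals $1$ on $N$ and equals $\kappa+(1-\kappa)f$ near $Q$ in $S$. Now $d\beta>0$ on $Q$.

\smallskip\noindent{\em Step 3: the embedding.}
Let $R$ be the Reeb field of $\alpha$. Let $Z$ be the vector field with $\iota_Zd\beta=\beta$, defined on the part of $\Sigma\setminus T$ where $d\beta>0$. It directs the leaves, and inside $N$ we have $R=\partial_\theta$ and $Z=u\,\partial_u$. Denoting the flows by $R^t$ and $Z^t$, define
\[
E(\phi,\theta,u)=R^{\theta-\theta_0}\,Z^{\log(u/\mu)}\,e(\phi,\theta_0,\mu)
\]
on the fin $P$ at angle $\theta_0$ with gaps $J$ and small $\epsilon$. This agrees with $e$ for $u\geq\mu$. It is defined for all $u<\mu$ because the backward orbits of $Z$ stay in $Q$. Since $\beta(Z)=0$, $\mathcal L_Z\beta=\beta$, $\alpha(R)=1$ and $\mathcal L_R\alpha=0$, we have
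\[
E^*\alpha=d\theta+u\,d\phi .
\]
So $e$ and $E$ together give a local contactomorphism on $V_\mu\cup P$.

It remains to check that this map is injective. On $\{\theta=\theta_0,\ u<\mu\}$ it is an injection into $Q\setminus N$, since a leaf meets $\partial S$ at most once. The field $R$ is transverse to $\Sigma$ along the compact set $Q$, because $d\beta>0$ there. So for small $\epsilon$ the map $(x,t)\mapsto R^t(x)$ is injective on $Q\times[-\epsilon,\epsilon]$, and $E(P)\subset U$. Finally, $R$ is tangent to $\partial N$, so the points of $P$ with $u<\mu$ are sent outside $N$.
\end{proof}

\section{Neighborhoods of transverse knots}\label{proof}

We now prove Theorem~\ref{main}, which says that $T$ has exactly one standard neighborhood of each slope $s<-b$.

\begin{proof}[Proof of Theorem~\ref{main}]
For existence, take any chart $\overline V_\Lambda\to M$. Proposition~\ref{fin} with $\delta=1/\Lambda$ and Lemma~\ref{room} extend its restriction to $V_\Lambda$ over a neighborhood of some $W_\omega$ with $\omega\in\mathcal F_s$. By Lemma~\ref{convex}, applied to the identity map of $V$, a contactomorphism fixed near $O$ takes $\overline V_{-s}$ to $W_\omega$. So the image of $W_\omega$ is a standard neighborhood of slope $s$.

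For uniqueness, let $N$ and $N'$ be standard neighborhoods of slope $s$. Transverse isotopies extend to ambient contact isotopies, so we may assume that both are neighborhoods of $T$. Write $N=e(\overline V_{-s})$ and $N'=e'(\overline V_{-s})$, where the charts $e$ and $e'$ have been extended to $\overline V_\mu$ for some $0<\mu<-s$. By Lemma~\ref{germ}, we may assume that $e=e'$ near $\overline V_\Lambda$ for some $\Lambda>-s$. Shrinking $\overline V_\mu$ radially into the region where they agree shows that $e$ and $e'$ are smoothly isotopic rel $\overline V_\Lambda$. So there is a smooth ambient isotopy $\psi_t$, fixed on $e(\overline V_\Lambda)$, with $\psi_0=\mathrm{id}$ and $\psi_1e=e'$.

Take two parallel copies $\Sigma^0$ and $\Sigma^1$ of $\Sigma$ that meet only along $T$ and are adapted to $e$ at angles $0$ and $1/2$. Choose compact neighborhoods $U^j$ of $\Sigma^j$ with $U^0\cap U^1\subset e(V_\Lambda)$. For an even integer $m$ and $0\leq i\leq m$, put
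\[
\Sigma_i=\psi_{i/m}(\Sigma^{\,i\bmod 2}),\qquad U_i=\psi_{i/m}(U^{\,i\bmod 2}).
\]
The sets $U^j\setminus e(V_\Lambda)$ are compact and disjoint, so for large $m$ we have
\begin{equation}\label{disjoint}
U_i\cap U_{i+1}\subset e(V_\Lambda)\qquad\text{for all }i<m.
\end{equation}

The surface $\Sigma_0$ is adapted to $e$, the surface $\Sigma_m$ is adapted to $e'$, and the other $\Sigma_i$ are adapted to $e|_{\overline V_\Lambda}$. Apply Proposition~\ref{fin} to each surface and its chart, with $U=U_i$ and $\delta=1/\Lambda$. We obtain fins $P_i$, at angles alternating between $0$ and $1/2$, and contact embeddings $E_i$ that are defined at least on $V_\Lambda\cup P_i$ and agree with $e$ on $V_\Lambda$. Since $s<-b$, Lemma~\ref{room} gives forms $\omega_i\in\mathcal F_s$ with $W_{\omega_i}\subset V_\Lambda\cup P_i$. Put $N_i=E_i(W_{\omega_i})$. We claim that consecutive terms of the sequence
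\[
N,\ N_0,\ N_1,\ \ldots,\ N_m,\ N'
\]
are contact isotopic.

The embedding $E_0$ extends $e|_{V_\mu}$, so its domain contains both $\overline V_{-s}$ and $W_{\omega_0}$. Lemma~\ref{convex} then takes $N$ to $N_0$. In the same way, using $E_m$, it takes $N_m$ to $N'$.

For $i<m$, the fins $P_i$ and $P_{i+1}$ are disjoint. The images of $P_i\setminus V_\Lambda$ and $P_{i+1}\setminus V_\Lambda$ miss $e(V_\Lambda)$ and lie in $U_i$ and $U_{i+1}$, so they are disjoint by \eqref{disjoint}. Thus $E_i$ and $E_{i+1}$ combine into a single contact embedding of $V_\Lambda\cup P_i\cup P_{i+1}$. This set contains $W_{\omega_i}$ and $W_{\omega_{i+1}}$, so Lemma~\ref{convex} takes $N_i$ to $N_{i+1}$.
\end{proof}

\end{document}
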